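\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Img}{Im}
\newcommand{\RR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\se}{\mathsf e}
\newcommand{\lin}{\ell^{\rm in}}
\newcommand{\lout}{\ell^{\rm out}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Creeping waves on asymptotically AdS spaces]{Gevrey singularities and the exact attenuation of creeping waves on asymptotically anti-de Sitter spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

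\begin{document}
\begin{abstract}
We consider the Klein--Gordon equation with a point source on the diffractive boundary of an asymptotically anti-de Sitter space. For a translation invariant model, Pham proved that no $\mathcal C^\infty$ singularity enters the shadow. For arbitrary real analytic diffractive metrics, and all masses above the Breitenlohner--Freedman bound, we determine the Gevrey wave front set of every order $s>1$. The solution is Gevrey 3 in the shadow, and every creeping ray carries a singularity of every order $s<3$. We also find the exact exponential rate at which high frequencies decay on each creeping ray. It obeys Keller's law, with the first Airy zero replaced by the lowest eigenvalue of $-\partial_S^2+(\nu^2-\frac14)S^{-2}+S$, where $\nu$ is the mass parameter. The proof treats the equation as an operator valued ODE in the normal variable and estimates it, with exponential weights, along a complex contour.
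\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the part of a wave that enters the shadow when a ray grazes the conformal boundary of an asymptotically anti-de Sitter (AdS) space. At an ordinary boundary, Friedlander \cite{F}, Melrose \cite{Me} and Taylor \cite{T} showed that $\mathcal C^\infty$ singularities do not follow the boundary at a diffractive point. Analytic singularities can do so \cite{FM,Sj}, and Lebeau \cite{L} proved that Gevrey 3 singularities cannot. Keller's theory \cite{K} predicts that a wave of frequency $|\eta|$ creeping along the boundary is damped by a factor $\exp(-c|\eta|^{1/3})$, with $c$ determined by the first zero of the Airy function. Rigorous results of this type for obstacles are due to Popov \cite{Po}, Bardos--Lebeau--Rauch \cite{BLR} and Harg\'e--Lebeau \cite{HL}.

On asymptotically AdS spaces, Vasy \cite{V} proved propagation of $\mathcal C^\infty$ singularities along generalized broken bicharacteristics. Other boundary conditions are treated in \cite{GW,DM}. These theorems allow rays to stick to the boundary. Pham \cite{P} excluded this for the forward fundamental solution of one translation invariant model, and proposed removing the translation invariance. The classical theory does not apply here, because the conformally rescaled operator has an inverse square potential which is as large as the Airy operator in the boundary layer.

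We remove the symmetry assumption, turn Pham's inclusion into an equality, and compute exactly what does enter the shadow. Let $\Omega$ be a relatively open subset of $[0,\infty)_x\times\RR^n_y$, $n\ge2$, containing the origin, and let $Y=\Omega\cap\{x=0\}$. Consider
\[
g=\frac{-dx^2+k(x,y,dy)}{x^2},\qquad P=\Box_g+\lambda+B(x,y)\,x^2\partial_x,\qquad \lambda<\frac{n^2}4 ,
\]
with the sign convention of \cite{P,V}. Here $k$ has signature $(1,n-1)$, and $k,B$ are real and analytic up to $Y$. We write $t=y_n$ and assume that $dt$ is timelike. Put $\nu=(n^2/4-\lambda)^{1/2}$ and $s_\pm=n/2\pm\nu$.

Let $r(x,y,\eta)$ be the dual form of $k$, and set
\[
p=\xi^2-r,\qquad r_0=r|_{x=0},\qquad \kappa=\partial_xr|_{x=0},\qquad \sH=-H_{r_0}.
\]
A point of $T^*Y\setminus0$ is \emph{elliptic} if $r_0<0$, \emph{hyperbolic} if $r_0>0$, and \emph{diffractive} if $r_0=0$ and $\kappa>0$. A \emph{gliding ray} is an integral curve $q(\sigma)$ of $\sH$ in $\{r_0=0\}$. For the point source problem we assume:
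\begin{enumerate}
\item[(H1)] $\partial_xr>0$ wherever $r=0$ and $\eta\ne0$.
\item[(H2)] Followed into the past, each null bicharacteristic reaches $Y$ or $\{t<0\}$, and each gliding ray reaches $\{t<0\}$.
\end{enumerate}
If the glancing covectors over the origin are diffractive, these hold in a small truncated backward cone around the origin. They hold on the whole half space for Pham's model,
\begin{equation}\label{model}
k=(1+x)^{-1}dy_n^2-|dy'|^2,\qquad B=\tfrac12(1+x)^{-1}.
\end{equation}

Let $U$ be the forward solution of $PU=0$ with leading term $x^{s_-}\delta_0(y)$; see Section \ref{statement}. We define two subsets of $T^*\{x>0\}$.
\begin{itemize}
\item $\Sigma$ is the union of the null bicharacteristics that leave the origin towards the future. For \eqref{model} this is the set in \cite[Theorem 1.1]{P}, with the normal ray included.
\item $\mathcal C$ is the \emph{creeping set}. Follow a gliding ray from the origin into the future, for a positive time, to a point $q$. Then follow the tangent null bicharacteristic from $q$ into the future. The points $\rho$ so reached form $\mathcal C$.
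\end{itemize}
Let $0<\mu_1<\mu_2<\dots$ be the eigenvalues of the Friedrichs realization of
\[
\mathcal B=-\partial_S^2+c_\nu S^{-2}+S\quad\text{on }(0,\infty),\qquad c_\nu=\nu^2-\tfrac14 .
\]
For $q,\rho$ as above, integrate over the gliding arc from the origin to $q$ to define
\[
I(\rho)=I(q)=\frac{\sqrt3}{2}\,\mu_1\int\kappa^{2/3}\,|d\sigma| .
\]

A \emph{cutoff} will be a compactly supported function that lies in every Gevrey class $G^{s}$, $s>1$. For $s>1$ and an interior covector $\rho$, the \emph{rate} $\ell_s(\rho)\in[0,\infty]$ of $U$ is the supremum of the $c$ such that
\[
\|\widehat{\zeta U}\|_{L^2(h^{-1}O)}=O(e^{-ch^{-1/s}}),\qquad h\to0,
\]
for some cutoff $\zeta$ equal to $1$ near the base point and some neighborhood $O$ of the frequency of $\rho$. The $G^s$ wave front set is $\WF_s(U)=\{\ell_s=0\}$. For $q\in T^*Y\setminus0$ we define $\ell_s(q)$ in the same way, with $\zeta=\zeta(y)$, the Fourier transform in $y$, and the norm of $L^2((0,\delta)\times h^{-1}O;\,x^{-n-1}dx\,d\eta)$ for some $\delta>0$. Rates are lower semicontinuous.

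\begin{theorem}[Wave front sets and attenuation]\label{main}
Assume (H1) and (H2). For every $\nu>0$ we have, over $x>0$,
\[
\WF(U)=\WF_s(U)=\Sigma\quad(s\ge3),\qquad \WF_s(U)=\Sigma\cup\mathcal C\quad(1<s<3).
\]
Moreover $\ell_3(\rho)=I(\rho)$ for every $\rho\in\mathcal C$.
\end{theorem}

\begin{theorem}[Behavior at the boundary]\label{bdy}
Assume (H1) and (H2), and let $q\in T^*Y\setminus0$ lie over a point $y\neq0$. If $q$ is on a gliding ray issued from the origin into the future, then $\ell_3(q)=I(q)$. Otherwise $\ell_s(q)=\infty$ for all $s>1$. Near every point of $Y\setminus\{0\}$, the function $x^{-s_+}U$ is $G^3$ in $(x,y)$ up to the boundary.
\end{theorem}

\begin{corollary}\label{cor}
In the model \eqref{model}, $U$ is $G^3$ in the shadow. There it fails to be $G^s$, $1<s<3$, exactly on the surface $y_n=|y'|+\frac23x^{3/2}$, $|y'|>2\sqrt x$. At the conormals to this surface,
\[
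\ell_3=\tfrac{\sqrt3}{4}\,\mu_1\,|\eta_n|^{1/3}\,\big(|y'|-2\sqrt x\big).
\]
\end{corollary}

The regularity statements come from a propagation theorem for arbitrary solutions. At a hyperbolic or diffractive point $q=(y,\eta)$, the \emph{outgoing} and \emph{incoming} rays are $\exp(\sigma H_p)(0,y,\pm\sqrt{r_0},\eta)$ for small $\pm\sigma>0$. Put
\[
m_s=0\quad(1<s<3),\qquad m_3=\tfrac{\sqrt3}2\mu_1\kappa^{2/3},\qquad m_s=+\infty\quad(s>3).
\]

\begin{theorem}[Propagation of rates]\label{prop}
Let $s>1$, and let $U$ be any solution of $PU=0$ with the homogeneous Dirichlet condition. We do not assume (H1) or (H2).
\begin{enumerate}
\item[(i)] In $x>0$, $\ell_s=\infty$ off $\{p=0\}$, and $\ell_s$ is constant on null bicharacteristics. Denote its values on the two rays at $q$ by $\lin_s(q)$ and $\lout_s(q)$.
\item[(ii)] At elliptic points $\ell_s=\infty$. At hyperbolic points $\ell_s=\lin_s=\lout_s$.
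\item[(iii)] At diffractive points $\ell_s\le\min(\lin_s,\lout_s)$. If $q(\sigma)$, $\sigma_0\le\sigma\le\sigma_1$, is a gliding arc of diffractive points, then
\[
\ell_s(q(\sigma_1))\ge\min\Big\{\ell_s(q(\sigma_0))+\int_{\sigma_0}^{\sigma_1}m_s,\ \inf_{\sigma_0\le\sigma\le\sigma_1}\Big(\lin_s(q(\sigma))+\int_\sigma^{\sigma_1}m_s\Big)\Big\},
\]
where an integral over a point is zero. The same holds with the arc reversed and $\lin_s$ replaced by $\lout_s$.
\end{enumerate}
\end{theorem}

For $s\ge3$, part (iii) shows that $G^s$ regularity on the incoming ray alone gives $G^s$ regularity at $q$ and on the outgoing ray. This is the AdS counterpart of Lebeau's theorem.

Several ideas are borrowed. Rotating the normal variable through $\pi/3$ is due to Harg\'e--Lebeau \cite{HL}; see also \cite{SZ}. Microlocal exponential weights are a standard tool \cite{Ma}. Section \ref{approx} adapts the classical creeping wave ansatz \cite{BB}. The paper has four parts.
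\begin{enumerate}
\item Sections \ref{statement} and \ref{prep} formulate the problem and set up a calculus of exponential weights.
\item Sections \ref{reduction} and \ref{estimates} reduce the equation to an ODE on a complex contour and prove the main estimate. The estimate also allows weights that grow at a rate between those given by $\mu_1$ and $\mu_2$.
\item Sections \ref{approx} and \ref{sing} use such a weight, and an approximate solution of the transposed equation, to show that the singularities are really present.
\item Section \ref{final} proves the results stated above.
\end{enumerate}

\begin{remark}[Open problems]
Theorem \ref{main} implies that the analytic wave front set contains $\Sigma\cup\mathcal C$. We do not prove the reverse inclusion for $s=1$, since our method uses cutoffs. Neumann and Robin conditions, and metrics that are only Gevrey, are also not treated.
\end{remark}

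\section{Statement of the boundary value problem}\label{statement}

We have $P=x^2\big(\partial_x^2+(B_1-\frac{n-1}x)\partial_x+R_1(x,y,D_y)\big)+\lambda$ with analytic $B_1,R_1$. The substitution $U=x^{(n-1)/2}\exp(-\frac12\int_0^xB_1)\,u$ turns $PU=0$ into
\begin{equation}\label{L}
Lu:=-\partial_x^2u+\frac{c_\nu}{x^2}u+\frac{V(y)}xu-R(x,y,D_y)u=0 .
\end{equation}
Here $V$ and the coefficients of $R$ are analytic, and $R$ has principal symbol $r$.

The \emph{homogeneous Dirichlet condition} means that locally $u/x,\ \partial_xu\in L^2_xH^{-N}_y$ for some $N$. Solutions in Vasy's spaces $H^{1,m}_{0,b,\rm loc}$ satisfy it. Indeed \eqref{L} reads
\[
(x\partial_x)^2(x^{-1/2}u)=(\nu^2+xV-x^2R)\,x^{-1/2}u,
\]
so regularity under $x\partial_x$ can be gained at the cost of regularity in $y$.

The \emph{forward solution} satisfies \eqref{L}, vanishes for $t<0$, and has the form
\begin{equation}\label{fwd}
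u=u_{\rm sing}+u_{\rm reg},\qquad u_{\rm sing}=x^{1/2-\nu}\Big(\delta_0(y)+\sum_{j\ge1}x^j(f_j+g_j\log x)\Big).
\end{equation}
Here $u_{\rm reg}$ satisfies the Dirichlet condition, and $f_j,g_j$ are supported at $y=0$. The sum is a finite part of the formal series solution, long enough that $Lu_{\rm sing}$ is bounded as $x\to0$. Existence follows from Vasy's well-posedness theorem, as in \cite[Section 5]{P}. We use only the properties just listed.

Since $P$ is real, $\bar U$ is a solution of the same kind as $U$. Conjugation changes the sign of covectors, which reverses the direction of the flow. This gives the last sentence of Theorem \ref{prop} from the rest. It also lets us study the forward solution only where $H_pt>0$.

\section{Some preparations needed for the weighted estimates}\label{prep}

\subsection{Exponential weights}
Fix $s>1$ and put $\tau=h^{-1/s}$. A quantity is \emph{negligible} if it is $O(e^{-K\tau})$ for every $K$. Let $\cS$ be the algebra of symbols $a(\rho)=\int e^{i\mathsf k\cdot\rho}\,dm(\mathsf k)$ such that $\int \exp(|\mathsf k|^{1/s'})\,d|m|<\infty$ for all $s'>1$. It contains the constants, and the cutoffs in any subset of the variables.

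We write $\Op$ for the semiclassical Weyl quantization. We use the standard bounds $\|\Op(a)\|\le\sup|a|+o(1)$ and, for real $a$, $\Op(a)\ge\inf a-Ch$; see \cite{Z}.

\begin{lemma}\label{calc}
Let $\phi\in\cS$ be real and $T=\exp(\tau\Op(\phi))$. The following hold in operator norm, uniformly for bounded families in $\cS$ with supports in fixed sets as described.
\begin{enumerate}
\item[(a)] If the supports of $a_1,\dots,a_l$ have no common point, then $\Op(a_1)\cdots\Op(a_l)$ is negligible.
\item[(b)] $T\Op(a)T^{-1}=\Op(a)+ih\tau\Op(H_a\phi)+O(h^2\tau^2)$.
\item[(c)] Suppose $\phi$ agrees near $\supp a$ with a real $\phi'\in\cS$. Then $T\Op(a)=O(e^{c\tau})$ if $c>\sup\phi'$, and $\Op(a)T^{-1}=O(e^{-c\tau})$ if $c<\inf\phi'$.
\item[(d)] Let $E$ be the propagator, over an interval of length $O(\tau)$, of a linear ODE whose generator has a matrix symbol bounded in $\cS$. If $a,a'$ have disjoint supports, one of them compact, then $\Op(a)E\Op(a')$ is negligible.
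\end{enumerate}
Parts (a)--(c) also hold with $\tau=K\log(1/h)$.
\end{lemma}

\begin{proof}
The norm of $\Op(a)$ is at most the mass of $m$. Composition convolves the measures with a factor $e^{ih\varsigma}$, where $\varsigma$ is a real quadratic form in the frequencies.

(a) Expand $e^{ih\varsigma}$ to order $j$. The Taylor polynomial gives products of derivatives of the $a_i$, and these vanish. The remainder has norm at most $C^{j+1}h^jj!^{2s'-1}$. Take $2s'-1<s$, and let $j$ be a small multiple of $h^{-1/(2s'-1)}$.

(b) In a $j$-fold commutator with $\Op(\phi)$, the $i$-th commutator contributes a factor at most $h|\mathsf k_i|(|\mathsf k_0|+\dots+|\mathsf k_j|)$. So its norm is at most $C^{j+1}h^jj!^{s'}$. In Taylor's formula for the conjugation, the $j$-th term is therefore $O((Ch\tau)^jj!^{s'-1})$. The remainder has the same bound times $e^{C\tau}$. Stop when $j$ is a small multiple of $(h\tau)^{-1/(s'-1)}$, which is $\gg\tau$ for $s'$ near $1$. The argument is uniform when $\tau$ is replaced by any $\tau'\in[0,\tau]$.

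(c) By (a) and (b), $A(\tau')=e^{\tau'\Op(\phi)}\Op(a)$ satisfies $A'=(\Op(\phi')+o(1))A$ up to a negligible term. Gronwall's inequality gives the first bound. For the second, take adjoints and replace $\phi$ by $-\phi$.

(d) Take $\phi=K$ near $\supp a$ and $\phi=0$ near $\supp a'$. By (b) and Gronwall's inequality, $\|TET^{-1}\|\le e^{C\tau}$ for small $h$, with $C$ independent of $K$. Now apply (c).
\end{proof}

If one of the symbols in (a) is a cutoff, powers of $hD$ may be inserted in the product, since they can be commuted to the cutoff and absorbed. So (a) also applies to localized differential operators and on negative Sobolev spaces. We tacitly multiply $u$ by a cutoff equal to $1$ over the region under study.

The \emph{rate} at $\rho$ of a polynomially bounded family $f_h$ is the supremum of the $c$ such that $\Op(a)f_h=O(e^{-c\tau})$ for all cutoffs $a$ supported near $\rho$. By (a), operators with symbols bounded in $\cS$ do not lower rates. Also by (a), $\ell_s$ is the rate of $u$ in the interior. At the boundary, $\ell_s$ is the limit as $\delta\to0$ of the tangential rate of $u/x$ in $L^2((0,\delta)\times\RR^n)$.

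The lemma and a partition of unity give three rules. In them $a$ and $\chi$ are cutoffs.
\begin{enumerate}
\item[(R1)] If the rate of $f$ exceeds $\phi+c$ on $\supp a$, then $T\Op(a)f=O(e^{-c\tau})$.
\item[(R2)] If $Tf=O(e^{c\tau})$, then the rate of $f$ is at least $\phi-c$.
\item[(R3)] If $w=TE\Op(\chi)f$ with $E$ as in (d), and $b=0$ near $\supp\chi$, then $\|\Op(b)w\|\le o(1)\|w\|$ up to a negligible term.
\end{enumerate}
We write $Q=\Op(\chi)$ and $Z=\supp\chi\cap\supp(1-\chi)$. Since $[Q,A]=QA(1-Q)-(1-Q)AQ$, part (a) shows that commutators with $Q$ are microlocally negligible away from $Z$.

\subsection{Tubes and propagation in the interior}\label{tubes}
Take a compact integral curve of an analytic vector field $H$ with $Ht\ne0$. Choose analytic coordinates $(t,\varpi)$ near it with $H\varpi=0$, in which the curve is $\{\varpi=0,\ t_0\le t\le t_1\}$. Put
\[
\mathcal T_\varrho=\{|\varpi|\le\varrho,\ t_0-\varrho\le t\le t_1+\varrho\}.
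\]
Let $\chi$ be a cutoff supported in $\mathcal T_{2\varrho}$ and equal to $1$ near $\mathcal T_\varrho$.

Given a real cutoff $\varphi(t)$, we use the weight $\phi=\varphi+\psi$. Here $\psi\in\cS$, $\psi\le0$, and $\psi=\psi_*(\varpi/\varrho)$ on $\mathcal T_{3\varrho}$. The fixed function $\psi_*$ vanishes near $0$ and equals $-1-\sup|\varphi|$ outside the unit ball. Thus $H\psi=0$ on $\mathcal T_{3\varrho}$.

At each point of $Z$, either $\phi\le-1$ or the point is within $O(\varrho)$ of an endpoint. So if $\varphi<\ell_s$ at both endpoints, the rate exceeds $\phi+c_0$ on $Z$, with $c_0>0$ independent of small $\varrho$.

\begin{lemma}\label{interior}
Theorem \ref{prop}(i) holds.
\end{lemma}

\begin{proof}
The analytic wave front set of $u$ lies in $\{p=0\}$ \cite[Theorem 8.6.1]{H}, so $\ell_s=\infty$ elsewhere.

Take a tube for $H_p$ in $n+1$ dimensions, with $\varphi<\ell_s$ at the endpoints and $\varphi'\neq0$ on $[t_0,t_1]$. Let $\mathcal P$ be $h^2L$ with its symbol cut off outside a neighborhood of $\supp\chi$, and let $w=TQu$. By (R1), $T\mathcal PT^{-1}w=O(1)$. By Lemma \ref{calc}(b) and (R3),
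\[
|\Img\langle T\mathcal PT^{-1}w,w\rangle|\ge ch\tau\|w\|^2-O(1).
\]
So $w=O(h^{-1})$, and $\ell_s\ge\varphi$ on the curve by (R2).

Given $\rho_0,\rho_1$ on a bicharacteristic and $c<\ell_s(\rho_0)$, let $\varphi$ start from $c$ at $\rho_0$, decrease arbitrarily slowly up to $\rho_1$, and then drop below $0$. This gives $\ell_s(\rho_1)\ge\ell_s(\rho_0)$. The two points can be interchanged.
\end{proof}

Suppose that points $\rho_j\in\{p=0,\ x>0,\ \xi<0\}$ converge to a point over a hyperbolic or diffractive $q$. Under the backward flow for a short fixed time, $\xi$ stays negative, so $x$ stays positive. The resulting points converge to a point on the incoming ray at $q$. Hence
\begin{equation}\label{lsc}
\liminf\ell_s(\rho_j)\ge\lin_s(q).
\end{equation}
For the same reason $\lin_s$ and $\lout_s$ are lower semicontinuous.

\subsection{The model operator on a finite interval}
Let $\se$ be the real normalized ground state of $\mathcal B$. It is $S^{1/2+\nu}$ times an entire function that does not vanish at $0$. Put $\se_\kappa(S)=\kappa^{1/6}\se(\kappa^{1/3}S)$. Fix smooth real $\theta_1,\theta_2$ with $\theta_1^2+\theta_2^2=1$, $\theta_1=1$ on $[0,\frac12]$, and $\theta_1=0$ near $[1,\infty)$.

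\begin{lemma}\label{ims}
Let $\kappa$ lie in a compact subset of $(0,\infty)$, and let $M$ be large. For $w\in H^1(0,M)$ with $w(0)=0$, put $w_1=\int\theta_1(S/M)\se_\kappa w\,dS$. Then $|w_1|\le\|w\|$ and
\[
\int_0^M|w'|^2+\Big(\frac{c_\nu}{S^2}+\kappa S\Big)|w|^2\,dS\ge\kappa^{2/3}\big(\mu_2\|w\|^2-(\mu_2-\mu_1)|w_1|^2\big)-\frac C{M^2}\|w\|^2 .
\]
\end{lemma}

\begin{proof}
Up to $O(M^{-2})\|w\|^2$, the form is the sum of its values on $\theta_1(S/M)w$ and $\theta_2(S/M)w$. Apply the spectral theorem on $(0,\infty)$ to the first. On the support of the second the potential exceeds $\mu_2\kappa^{2/3}$.
\end{proof}

\section{Reduction to a semiclassical ODE on a complex contour}\label{reduction}

From now on pseudodifferential operators act in $y$ only.

\textbf{Step 1: bounded coefficients.} Let $\chi$ be a cutoff on $T^*Y\setminus0$ and let $\delta>0$ be small. Let $a(z)\in\cS$ be holomorphic near $|z|\le2\delta$, real for real $z$, and equal to $r(z,\cdot)$ near $\supp\chi$. Cut off the lower order terms of \eqref{L} outside a neighborhood of $\supp\chi$. This gives a holomorphic family of bounded operators
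\[
W(z)=h^2c_\nu z^{-2}+h^2z^{-1}\Op(\tilde V)-\Op(a(z))-h\Op(a_1(z;h)),
\]
whose symbol agrees near $\supp\chi$ with that of $h^2(L+\partial_x^2)$. The function $v=Qu$ satisfies
\begin{equation}\label{ode}
h^2\partial_x^2v=Wv+F,\qquad F=[Q,W]u+\text{negligible}.
\end{equation}
Let $\phi\in\cS$ be a real weight such that the rate of $u/x$ on $(0,2\delta)$ exceeds $\phi+c_0$ on $Z$. By (R1),
\begin{equation}\label{F}
\|TF\|_{L^2((0,2\delta)\times\RR^n)}=O(e^{-c_0\tau}).
\end{equation}

\textbf{Step 2: continuation.} Let $\xi_+^2>\sup|a(z)|$. Consider a contour $\gamma(x)$, $0\le x\le\delta$, with
\begin{equation}\label{contour}
\gamma(0)=0,\qquad\gamma'=e^{i\vartheta(x)},\qquad0\le\vartheta\le\pi/3,\qquad|\gamma(x)-x|\le\epsilon h\tau/\xi_+ .
\end{equation}
Let $E(z,z')$ be the propagator of the system $h\partial_z(v,v^\sharp)=(v^\sharp,Wv)$ in $\Rea z>0$.

Put $\omega=\xi_++h/x$. On the segment $[x,\gamma(x)]$ we have $\|W\|\le C\omega^2$, and the segment has length at most $\min(x,\epsilon h\tau/\xi_+)$. In the norm $\omega\|v\|+\|v^\sharp\|$, Gronwall's inequality gives
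\begin{equation}\label{E}
E(\gamma(x),x)^{\pm1}=O(e^{C\epsilon\tau}),\qquad E(\gamma(x),x)^{\pm1}=O(1)\ \text{ if }x\le h,
\end{equation}
with $C=C(\nu)$. By Lemma \ref{calc}(b), the same holds for $TET^{-1}$.

The function $v$ need not be holomorphic. We move it to the contour by setting
\[
\mathbf v=(v,h\partial_xv),\qquad\tilde{\mathbf v}(x)=E(\gamma(x),x)\mathbf v(x),\qquad\mathbf w=(w,w^\sharp)=T\tilde{\mathbf v}.
\]
With $W_\phi=TWT^{-1}$, differentiation gives
\begin{equation}\label{sys}
hw'=\gamma'w^\sharp+G_1,\qquad h(w^\sharp)'=\gamma'W_\phi(\gamma)w+G_2,\qquad G=TE(\gamma(x),x)(0,F).
\end{equation}
By \eqref{F} and \eqref{E}, $\|G\|=O(1)$ if $\epsilon$ is small in terms of $c_0$. Also $w/x$ and $w^\sharp$ lie in $L^2$, so $\langle w^\sharp,w\rangle\to0$ along a sequence $x\to0$. Finally, Lemma \ref{calc}(b) gives
\begin{equation}\label{W}
W_\phi(\gamma)=h^2c_\nu\gamma^{-2}-\Op(a(\gamma))+ih\tau\Op(b(x))+O(h^2/x)+o(h\tau),\qquad b=-H_{a(x)}\phi .
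\end{equation}
By (R3) we may change $b$ outside a neighborhood of $\supp\chi$ when this operator acts on $w$. Negligible terms are put into $G$.

\section{The weighted estimates}\label{estimates}

Throughout, $h\to0$ after all other parameters have been fixed.

\subsection{Ingredient 1: the flux at the end of the contour}

\begin{lemma}\label{flux}
Assume \eqref{F}, that $\inf a(\delta)>\xi_-^2$ with $\xi_->0$, and that
\begin{equation}\label{inc}
\ell_s\big(\delta,y,-\sqrt{r(\delta,y,\eta)},\eta\big)>\phi(y,\eta)+c_0\quad\text{on }\supp\chi .
\end{equation}
If $\epsilon$ is small in terms of $c_0$, $\nu$ and $\xi_+/\xi_-$, then $J:=\Img\langle w^\sharp(\delta),w(\delta)\rangle\ge-1$ for small $h$.
\end{lemma}

\begin{proof}
Constants $C$ in exponents depend only on $\nu$ and $\xi_+/\xi_-$. Other constants and powers of $h$ are absorbed by $e^{\epsilon\tau}$. Let $\mathbf w_0(z)=(w_0,w_0^\sharp)=TE(z,\delta)\mathbf v(\delta)$, which is holomorphic. Put $z_0=\gamma(\delta)$, so that $\mathbf w_0(z_0)=\mathbf w(\delta)$. Put also
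\[
\mathcal N=e^{-c_0\tau},\qquad \mathcal Y=\|\mathbf w_0(z_0)\|+\mathcal N .
\]

For real $x$ near $\delta$, the energy $\mathcal E=\|h\partial_xTv\|^2+\langle\Op(a(x))Tv,Tv\rangle$ is comparable to $\|T\mathbf v\|^2$. It satisfies $|\mathcal E'|\le O(\tau)\mathcal E+h^{-2}\|TF\|^2$. Let $\theta(x)$ be a cutoff equal to $1$ near $\delta$. If its support is short enough, this and \eqref{E} give $\|\theta Tv\|\le e^{C\epsilon\tau}\mathcal Y$.

Let $w_+=1_{[\xi_-,\xi_+]}(hD_x)\theta Tv$. We claim that
\begin{equation}\label{out}
\sup_x\|\theta Tv-w_+\|=O(\mathcal N).
\end{equation}
Over $\supp\theta\times\supp\chi$, the only characteristic points with $\xi\notin(\xi_-,\xi_+)$ have $\xi=-\sqrt r$. At these points \eqref{inc} persists if $\supp\theta$ is short. So on any bounded range of $\xi$, the claim follows from a partition of unity, (R1) and Bernstein's inequality. Large $|\xi|$ corresponds to a cone that misses the analytic wave front set. There the localized Fourier transform of $u$ is $O(\exp(-|\xi/h|^{1/s'}))$ for all $s'>1$. This proves \eqref{out}.

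The function $w_+$ is entire, and for $\Img z\ge0$,
\[
\|w_+\|+\|h\partial_zw_+\|\le e^{C\epsilon\tau-\xi_-\Img z/h}\,\mathcal Y .
\]
Put $l=\epsilon h\tau/\xi_+$. Choose $D=D(\nu,\xi_+/\xi_-)\ge2$ so that the right side is at most $e^{-\epsilon\tau}\mathcal Y$ at $z_1=z_0+iDl$.

On the upper half disc of radius $3Dl$ about $\delta$ we have $\|w_0-w_+\|\le e^{C\epsilon\tau}\mathcal Y$. On its diameter we have $\|w_0-w_+\|\le e^{C\epsilon\tau}\mathcal N$, by \eqref{out}, \eqref{F} and Duhamel's formula. By the two constants theorem there is an absolute $\beta_*\in(0,1)$ such that, for $|z-z_1|\le l$,
\[
\|w_0-w_+\|\le e^{C\epsilon\tau}\mathcal N^{\beta_*}\mathcal Y^{1-\beta_*}\le e^{-\epsilon\tau}\mathcal Y+e^{C'\epsilon\tau}\mathcal N .
\]
Cauchy's inequality gives the same bound for $h\partial_z(w_0-w_+)$ at $z_1$. If $C'\epsilon<c_0$, we conclude that
\begin{equation}\label{decay}
\|\mathbf w_0(z_1)\|\le o(1)\big(\|\mathbf w_0(z_0)\|+1\big).
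\end{equation}

The flux $J(z)=\Img\langle w_0^\sharp,w_0\rangle$ decreases on the way from $z_0$ to $z_1$:
\[
h\frac d{d\varsigma}J(z_0+i\varsigma)=\Rea\langle W_\phi w_0,w_0\rangle-\|w_0^\sharp\|^2\le-c\|\mathbf w_0\|^2 .
\]
For $0\le\varsigma\le h$ the norm of $\mathbf w_0$ is comparable to its value at $z_0$. So $J(z_0)\ge c'\|\mathbf w_0(z_0)\|^2-\|\mathbf w_0(z_1)\|^2$, and \eqref{decay} finishes the proof.
\end{proof}

\subsection{Ingredient 2: the estimate along a gliding arc}

\begin{proposition}\label{glide}
Consider a compact gliding arc of diffractive points and a real cutoff $\varphi(t)$. Suppose that $\varphi<\ell_s$ at both endpoints and $\varphi<\lin_s$ on the arc. Suppose also that one of the following holds on the whole arc:
\[
{\rm(A)}\quad\sH\varphi<m_s;\qquad\qquad{\rm(B)}\quad s=3\ \text{ and }\ m_3<\sH\varphi<\frac{\mu_2}{\mu_1}m_3 .
\]
Then $\ell_s\ge\varphi$ on the arc.
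\end{proposition}

\begin{proof}
We choose a large $M$ and then a small $\delta$. Constants denoted by $c_j$ or $C_j$ depend on neither.

\textbf{Step 1: the symbols.} Use the tube and weight of Section \ref{tubes} for $\sH$, with $\varrho=c_1\delta$. Let
\[
a(z)=\chi_1r(z,\cdot)+(1-\chi_1)z,
\]
where $0\le\chi_1\le1$ is a cutoff supported in $\mathcal T_{3\varrho}$ and equal to $1$ near $\supp\chi$. Then $\partial_xa$ lies between two positive constants, and $a(0)=O(c_1\delta)$. For small $c_1$ we may thus take $\xi_\pm$ to be fixed multiples of $\sqrt\delta$. By Section \ref{tubes} and \eqref{lsc}, conditions \eqref{F} and \eqref{inc} hold with $c_0$ independent of $\delta$.

Put $\tilde\kappa=\partial_xa(0)$ and $\sK=\Op(\tilde\kappa)$. Polynomial approximation gives $\sK^{2/3}=\Op(\tilde\kappa^{2/3})+o(1)$.

Near $\supp\chi$ we have $b(0)=\sH\varphi$. There also $|b(x)|\le C_1$ for $x\le\delta$, because $H_{r(x)}-H_{r_0}=O(\delta)$ and $d\psi=O(1/\delta)$. Away from $\supp\chi$ we interpolate $b$ with a constant multiple of $\tilde\kappa^{2/3}$. We may therefore assume that $|b|\le C_1$ everywhere, and that $b(0)$ satisfies (A) or (B) everywhere, with $\tilde\kappa$ in place of $\kappa$ and with a margin independent of $\delta$.

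\textbf{Step 2: the contour and the energy identity.} Let $\vartheta=\vartheta_0\,\Xi(x/d)^2$, where $0\le\Xi\le1$ is smooth, $\Xi=1$ on $[0,1]$, $\Xi=0$ on $[2,\infty)$, and
\[
(\vartheta_0,d)=(\pi/3,\ Mh\tau)\quad(s\le3),\qquad(\vartheta_0,d)=(Mh^{1/3}\tau,\ Mh^{2/3})\quad(s>3).
\]
Then $d\ge Mh^{2/3}$, $\vartheta_0d\ge Mh\tau$, and $|\vartheta'|^2\le C_2\vartheta_0\vartheta/d^2$. Condition \eqref{contour} holds with $\epsilon=O(M^2\sqrt\delta)$. So Lemma \ref{flux} applies once $\delta$ is small.

Integrate $h\partial_x\Img(\overline{\gamma'}\langle w^\sharp,w\rangle)$ using \eqref{sys}. This gives
\begin{multline}\label{id}
hJ+\int_0^\delta\Big(\sin(2\vartheta)\|w^\sharp\|^2-h|\vartheta'|\,\|w^\sharp\|\|w\|-\Img\langle W_\phi(\gamma)w,w\rangle\Big)dx\\
\le\|G\|\big(\|w\|+\|w^\sharp\|\big).
\end{multline}
Put $\mathfrak h=\int_0^d\|hw'\|^2+c_\nu\|hw/x\|^2\,dx$. Since $c_\nu>-\frac14$, Hardy's inequality shows that $\mathfrak h$ controls $hw'$ and $hw/x$ in $L^2(0,d)$.

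For $x\ge h$ the operator $W_\phi$ is bounded. Applying \eqref{sys} on intervals of length $h$ therefore gives $\|w^\sharp\|\le C(\mathfrak h^{1/2}+\|w\|+\|G\|)$. It follows that the right side of \eqref{id} is at most
\[
Ch(\mathfrak h+\|w\|^2)+Ch^{-1}\|G\|^2 .
\]
The same bound holds for the contribution of $O(h^2/x)$ in \eqref{W}, and for the cost of replacing $\|w^\sharp\|$ by $\|hw'\|$ on $(0,d)$. Note that $h=o(\vartheta_0)$ and $h=o(h\tau)$.

\textbf{Step 3: the region $x\ge d$.} Here $\Img\gamma\ge d\sin\vartheta_0$, so $\Img\Op(a(\gamma))\ge c_2\vartheta_0d$. The first two terms of the integrand in \eqref{id}, together with the inverse square term, are at least
\[
-C_3\vartheta_0h^2d^{-2}\|w\|^2\ge-C_3M^{-3}\vartheta_0d\,\|w\|^2 .
\]
The term with $b$ is at least $-(C_1+o(1))h\tau\|w\|^2$. So for large $M$ this region contributes at least $h\tau\int_d^\delta\|w\|^2$.

\textbf{Step 4: the region $x\le d$.} Here $\gamma=e^{i\vartheta_0}x$, and $\sin2\vartheta_0\ge\sin\vartheta_0$. This region contributes at least
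\begin{equation}\label{layer}
(1-o(1))\sin\vartheta_0\Big(\mathfrak h+\int_0^dx\langle\sK w,w\rangle\Big)-h\tau\int_0^d\langle(\Op(b(0))+o(1))w,w\rangle .
\end{equation}
If $s<3$, then $b(0)$ is bounded above by a negative constant, and \eqref{layer} is at least $c_3h\tau\int_0^d\|w\|^2$.

If $s\ge3$, put $x=h^{2/3}S$ and apply Lemma \ref{ims} in the spectral representation of $\sK$. With
\[
w_1=h^{-1/3}\int_0^d\theta_1(x/d)\,\se_{\sK}(h^{-2/3}x)\,w(x)\,dx,
\]
and with norms of $w$ taken over $(0,d)$, the large bracket in \eqref{layer} is at least
\[
h^{2/3}\Big(\mu_2\|\sK^{1/3}w\|^2-(\mu_2-\mu_1)\|\sK^{1/3}w_1\|^2-C_4M^{-2}\|w\|^2\Big).
\]
Moreover $h^{2/3}\sin\vartheta_0$ equals $\frac{\sqrt3}2h\tau$ if $s=3$, and $(M+o(1))h\tau$ if $s>3$.

In case (A) we use $\|\sK^{1/3}w_1\|\le\|\sK^{1/3}w\|$. For large $M$, \eqref{layer} is again at least $c_3h\tau\|w\|^2$. In case (B) the upper bound on $b(0)$ shows that \eqref{layer} is at least $h\tau(c_3\|w\|^2-C_5\|w_1\|^2)$.

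\textbf{Step 5: the first mode in case (B).} On $(0,d)$, equations \eqref{sys} and \eqref{W} say that, weakly and up to terms in $G$,
\[
\Big(e^{-2\pi i/3}\big(-\partial_S^2+c_\nu S^{-2}+S\sK\big)-h^{-2/3}\Op(a(0))+i\Op(b(0))\Big)w=o(1)(1+S^{-1})w .
\]
Apply $\theta_1(S/M)\se_\sK(S)$ and integrate. This is legitimate since $\se'$ and $\se/S$ lie in $L^2$.

The commutators of $\sK$ with $\Op(a(0))$ and $\Op(b(0))$ are $O(h)$. The same then holds for $\se_\sK(S)$, because $\se_\kappa(S)$ is smooth in $\kappa$ uniformly for $S\le M$. Derivatives of $\theta_1(S/M)$ are $O(1/M)$. Hence
\begin{multline*}
\big\|\big(e^{-2\pi i/3}\mu_1\sK^{2/3}-h^{-2/3}\Op(a(0))+i\Op(b(0))\big)w_1\big\|\\
\le(C_6M^{-1}+o(1))\|w\|+Ch^{-1}\|G\| .
\end{multline*}
The operator on the left has imaginary part $\Op(b(0))-\frac{\sqrt3}2\mu_1\sK^{2/3}$. This is at least some $c_4>0$, by the lower bound in (B). So for large $M$ the term $C_5\|w_1\|^2$ in Step 4 can be absorbed.

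\textbf{Step 6: conclusion.} In all cases \eqref{id} now bounds $\|w\|$, and then $\mathfrak h$. We obtain
\begin{equation}\label{est}
\|w/x\|+\|w^\sharp\|\le Ch^{-N}(1+\|G\|).
\end{equation}
By \eqref{E}, $\|Tv/x\|=O(h^{-N}e^{C\epsilon\tau})$ on $(0,\delta)$. Near the arc $\chi=1$ and $\phi=\varphi$, so (R2) gives $\ell_s\ge\varphi-C\epsilon$ there. Let $\delta\to0$.
\end{proof}

\subsection{Ingredient 3: hyperbolic and elliptic points}

\begin{lemma}\label{hyp}
If $q$ is hyperbolic, then $\ell_s(q)\ge\lin_s(q)$. If $q$ is elliptic, then $\ell_s(q)=\infty$.
\end{lemma}

\begin{proof}
Take $\chi=1$ near $q$ with small support, and $a=\chi_1r+(1-\chi_1)r_0(q)$ with a slightly larger cutoff $\chi_1$. Given $c>0$, take $\phi\le c$ with $\phi(q)=c$ and $\phi\le-1$ on $Z$.

Let $q$ be hyperbolic and $c<\lin_s(q)$. By \eqref{lsc}, \eqref{inc} holds for all small $\delta$, with $c_0$ and $\xi_\pm$ independent of $\delta$. Use $\gamma=e^{i\vartheta_0}x$ with $\vartheta_0=Mh\tau$, so that $\epsilon=O(M\delta)$. Integrate $h\partial_x\Img\langle w^\sharp,w\rangle$, and define $\mathfrak h$ with $d=\delta$. Treating the errors as in Step 2, we get
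\[
hJ+(1-o(1))\vartheta_0\mathfrak h+h\tau\int_0^\delta\big\langle\big(\Op(Ma+Mx\partial_xa-b)-o(1)\big)w,w\big\rangle\le Ch^{-1}\|G\|^2 .
\]
For large $M$ and small $\delta$ the symbol is at least $1$. Lemma \ref{flux} then gives \eqref{est}, and $\ell_s(q)\ge c$ follows as in Step 6.

Let $q$ be elliptic and $c$ arbitrary. For small $\delta$, $a$ is negative and bounded away from $0$ on $[0,2\delta]$. Take $\theta=1$ on $[0,\delta]$ with support in $[0,2\delta)$. Apply $T$ to \eqref{ode}, pair with $\theta^2Tv$, and take real parts. Hardy's inequality gives $\|h\theta Tv/x\|\le C\|TF\|+C\|\theta'Tv\|$. The last term is negligible, as in the proof of \eqref{out}, because no characteristic point lies over $\supp\theta'\times\supp\chi$. So $\ell_s(q)\ge c$.
\end{proof}

\section{Construction of an approximate solution of the transposed equation}\label{approx}

In this section $s=3$.

\subsection{The inhomogeneous model equation}
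By the Liouville--Green approximation \cite[Chapter 6]{O}, for large $S$ with $|\arg S|\le2\pi/3$,
\begin{equation}\label{LG}
\se(S)=(c+o(1))\,S^{-1/4}\exp\big(-\tfrac23S^{3/2}+\mu_1S^{1/2}\big),\qquad c\ne0 .
\end{equation}
Let $\mathcal F$ consist of the functions $f=S^{1/2+\nu}\times(\text{entire})$ such that $f/\se$ is polynomially bounded at infinity in each closed subsector of $|\arg S|<2\pi/3$. This space is preserved by multiplication by $S$. It is also preserved by $S\partial_S$, by Cauchy's inequality on discs of radius $|S|^{-1/2}$.

\begin{lemma}\label{solve}
If $g\in S^{-1}\mathcal F$ and $\int_0^\infty g\se\,dS=0$, then $(\mathcal B-\mu_1)f=g$ has a solution $f\in\mathcal F$.
\end{lemma}

\begin{proof}
Since $j(j+2\nu)\neq0$ for $j\ge1$, the Frobenius method gives a solution $f=S^{1/2+\nu}\times(\text{entire})$. It satisfies $\se^2(f/\se)'=-\int_0^Sg\se=\int_S^{+\infty}g\se$. Take the last integral along the path on which $S^{3/2}$ moves horizontally to the right. By \eqref{LG}, $(f/\se)'$ is polynomially bounded, and hence so is $f/\se$.
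\end{proof}

\subsection{The creeping wave}
Let $\gamma$ be the contour of Proposition \ref{glide}, with $M$ large. Let $\Gamma$ be the path made of $[0,h]$, the segment $[h,\gamma(h)]$, and $\gamma([h,h^{1/2}])$. Denote by $L^t$ the transpose of $L$.

\begin{lemma}\label{wkb}
Let $q_0=(0,\eta_0)$ be diffractive with $\sH t>0$. Let $\varphi(t)$ be smooth, with $\varphi(0)=0$ and $\sH\varphi>m_3$ at $q_0$. For each small $\varrho>0$ and each $j_0$ there is a function $\Phi(z,y)=z^{\nu+1/2}\Phi_0(z,y)$, with $\Phi_0$ entire in $z$ and supported in $|y|\le\varrho$, such that for small $h$:
\begin{enumerate}
\item[(i)] $|\Phi_0(0,0)|\ge1$;
\item[(ii)] $|L^t\Phi|\le h^{j_0}|z|^{\nu-1/2}(1+e^{\tau\varphi})$ on $\Gamma$;
\item[(iii)] $|\Phi|+|\partial_z\Phi|\le h^{j_0}(1+e^{\tau\varphi})$ at the end of $\Gamma$;
\item[(iv)] uniformly on $\Gamma$, the Fourier transforms in $y$ of $\Phi_0$, $z^{1/2-\nu}\partial_z\Phi$ and $z^{1/2-\nu}L^t\Phi$ are negligible, in every Sobolev norm, outside $|h\eta+\eta_0|\le C\varrho$.
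\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Phase functions.} Near $y=0$, solve $r_0(y,\Theta')=0$ with $\Theta$ real analytic, $\Theta(0)=0$ and $\Theta'(0)=\eta_0$. Write $\kappa(y)=\kappa(y,\Theta')$ and $\mathsf V=-\partial_\eta r_0(y,\Theta')\cdot\partial_y$. Solve
\[
\mathsf V\beta=e^{-i\pi/6}\mu_1\kappa^{2/3},\qquad\beta|_{t=0}=0 .
\]
Then $\mathsf V\Rea\beta=m_3$. Since $0<m_3<\sH\varphi$ at $q_0$, for small $\varrho$ we have
\begin{equation}\label{beta}
\Rea\beta\le\max(\varphi,0)-c|t|\qquad(|y|\le\varrho).
\end{equation}

\emph{Transport equations.} Put $S=e^{-i\pi/3}\kappa(y)^{1/3}h^{-2/3}z$. Taylor expansion in $z$ gives
\[
e^{i\Theta/h-\tau\beta}\,h^{4/3}L^t\,e^{-i\Theta/h+\tau\beta}\sim\sum_{j\ge0}h^{j/3}L_j,
\]
\[
L_0=e^{-2\pi i/3}\kappa^{2/3}(\mathcal B-\mu_1),\qquad L_1=i\mathsf V+b_1(y)S\partial_S+b_0(y).
\]
For $j\ge2$, $L_j$ is a finite sum of terms $b(y)S^l(S\partial_S)^{l'}\partial_y^\alpha$, with $b$ analytic and $l\ge-1$.

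We solve $L_0A_j=-\sum_{i\ge1}L_iA_{j-i}$, where each $A_j$ is a finite sum of functions of $y$ times elements of $\mathcal F$. Start with $A_0=\alpha_0(y)\se(S)$. At each stage we are free to add $\alpha_{j-1}(y)\se(S)$ to $A_{j-1}$. The orthogonality condition of Lemma \ref{solve} for $A_j$ is then a linear transport equation for $\alpha_{j-1}$ along $\mathsf V$.

On $t=0$, let $\alpha_0$ be a cutoff with small support and $\alpha_0(0)=1$, and let the other $\alpha_j$ vanish. All coefficients then lie in every Gevrey class and are supported in a thin tube around the integral curve through $0$. With a cutoff $\theta(t)$ of small support, equal to $1$ near $0$, define
\[
\Phi=\theta(t)\,e^{-i\Theta/h+\tau\beta}\sum_{j\le j_1}h^{j/3}A_j .
\]

\emph{Verification.} We have $|\Phi_0(0,0)|\sim ch^{-(1+2\nu)/3}$ with $c>0$, which gives (i).

On the horizontal part of $\Gamma$, $\Img z\ge\frac{\sqrt3}2Mh^{2/3}$. For large $M$, \eqref{LG} shows that elements of $\mathcal F$ are $O(e^{-c|S|^{1/2}})$ on $\Gamma$. At the end of $\Gamma$ we have $|S|\asymp h^{-1/6}$. With \eqref{beta}, this gives (iii). It also gives (ii) for large $j_1$, since by \eqref{beta} the terms with derivatives of $\theta$ gain a factor $e^{-c\tau}$.

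On $\Gamma$ we have $|S|^{3/2}=O(h^{-1/4})$. So each function in (iv) is a finite sum of terms $e^{-i\Theta/h}\zeta(y)g_h(y)$. Here $\zeta$ is a cutoff, and $g_h$ is holomorphic and $O(e^{C\tau})$ in a fixed complex neighborhood of $0$. Multiply by $e^{iy\cdot\eta_0/h}$ and use Cauchy's inequality on polydiscs of radius $h^{1/2}/\varrho$. The derivatives of order $j=\lfloor h^{-1/2}\rfloor$ are then $O((C\varrho/h)^j)$. Since $j\gg\tau$, (iv) follows.
\end{proof}

\section{Singularities computation}\label{sing}

Now $u$ is the forward solution, (H1) and (H2) hold, and we work where $H_pt>0$. By (H1), $\xi$ can only cross zero upwards along a null bicharacteristic. So the past of an incoming ray stays away from $Y$. By (H2) it reaches $t<0$, where $u=0$. Hence
\begin{equation}\label{noin}
\lin_s=\infty\quad\text{at all hyperbolic and diffractive points, for all }s>1 .
\end{equation}

\subsection{On the gliding rays}

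\begin{proposition}\label{lower}
Let $q(\sigma)$ be a gliding ray with $q(0)=q_0$ over the origin. Then $\ell_3(q(\sigma_1))\le I(q(\sigma_1))$ for $\sigma_1>0$.
\end{proposition}

\begin{proof}
Suppose not. Choose $\Lambda\in(1,\mu_2/\mu_1)$ with $\ell_3(q(\sigma_1))>\Lambda I(q(\sigma_1))$. Fix a small $\sigma_0>0$, and let $\varphi(t)$ be a cutoff equal to $\Lambda\int_0^\sigma m_3$ at $q(\sigma)$ for $-\sigma_0\le\sigma\le\sigma_1$.

On this arc $\varphi$ satisfies (B), and the function $0$ satisfies (A). Both are less than $\ell_3$ at the endpoints and less than $\lin_3$ on the arc. We run the proof of Proposition \ref{glide} for both, with the same $\chi$, $\psi$, $a$ and $\gamma$. Let $\varphi_*$ denote either function, and let $T$ be the weight for $\varphi_*+\psi$.

\textbf{Step 1: comparison of weights.} The operator $A(\tau')=e^{\tau'\Op(\varphi_*+\psi)}e^{-\tau'\varphi_*}$ satisfies $A'=A\,(\Op(\psi)+O(h\tau))$. Since $\Op(\psi)\le Ch$ and $h\tau^2\to0$, we get $Te^{-\tau\varphi_*}=O(1)$.

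For a cutoff $\chi_2(\eta)$ we have $|\chi_2(hD)\partial^\alpha\delta_0|\le Ch^{-N}e^{-|y/h|^{1/2}}$, while $|\varphi_*|\le C|y|^{1/2}$. With Lemma \ref{calc}(a) and (b), this gives
\begin{equation}\label{src}
TQ\partial^\alpha\delta_0=O(h^{-N_\alpha}).
\end{equation}

Let $X=\Op(\chi_0)$, where $\chi_0$ is a cutoff equal to $1$ near $q_0$, and $\chi=1$, $\psi=0$ near $\supp\chi_0$. By Duhamel's formula and Lemma \ref{calc}(d), $X(T^{-1}-e^{-\tau\varphi_*})$ is negligible. Hence
\begin{equation}\label{X}
e^{\tau\varphi_*}XT^{-1}=O(1).
\end{equation}

\textbf{Step 2: polynomial bounds.} Let $\theta=1$ near $0$, with support in $[0,1)$. The function $u^\circ=u-\theta(x/h)u_{\rm sing}$ satisfies the Dirichlet condition with polynomial bounds. It equals $u$ where $x\ge h$ or $y\ne0$.

Moreover $Lu^\circ$ is a finite combination of the $\partial^\alpha\delta_0$, with polynomially bounded coefficients supported in $x\le h$. By \eqref{src} and the second bound in \eqref{E}, it adds only $O(h^{-N})$ to $G$. It does not affect Lemma \ref{flux}, whose proof takes place near $x=\delta$. So \eqref{est} applies to $u^\circ$, and $w/x$, $w^\sharp$ are polynomially bounded in $L^2$. By \eqref{sys} they are also polynomially bounded pointwise for $x\ge h$.

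Define $(\hat v,\hat v^\sharp)$ on the three pieces of $\Gamma$ as $Q(u,h\partial_xu)$, as $E(z,h)\mathbf v(h)$, and as $\tilde{\mathbf v}$. This function is continuous for $z\ne0$ and does not depend on the choice of $\varphi_*$. Use \eqref{E}, \eqref{src} and \eqref{X} for both choices. We obtain an $N_0$ such that
\begin{equation}\label{poly}
\int_\Gamma|z|^{\nu-1/2}\big\|(1+e^{\tau\varphi})X\hat v\big\|\,|dz|=O(h^{-N_0}).
\end{equation}
The same bound holds for $(1+e^{\tau\varphi})X(\hat v,\hat v^\sharp)$ at the end of $\Gamma$.

\textbf{Step 3: Green's formula.} Take $\Phi$ from Lemma \ref{wkb}. Choose $\varrho$ so small that, by (iv), $X^t$ and $Q^t$ act as the identity on the functions listed there, up to negligible terms. With the bilinear pairing in $y$, put
\[
\mathcal W=(\hat v^\sharp,\Phi)-(\hat v,h\partial_z\Phi).
\]
Along $\Gamma$, the pair $(\hat v,\hat v^\sharp)$ solves the system of Section \ref{reduction} with errors that come from $[Q,W]u$. By Lemma \ref{calc}(a) and (d), $X$ makes these errors negligible. Near $z=0$ they lie in $L^2+x^{-1/2-\nu}L^\infty$, which is integrable against $\Phi$. On $\Phi$, the operator $W^t-h^2\partial_z^2$ agrees with $h^2L^t$ up to $|z|^{\nu-1/2}$ times a negligible term. Hence
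\[
\mathcal W(\text{end of }\Gamma)-\mathcal W(0)=h\int_\Gamma(X\hat v,L^t\Phi)\,dz+\text{negligible}.
\]
By \eqref{poly} and Lemma \ref{wkb}(ii), (iii), we get $\mathcal W(0)=O(h^{j_0-N_0})$.

On the other hand, we can compute $\mathcal W(0)$ from \eqref{fwd}. The contribution of $u_{\rm reg}$ tends to zero along a sequence $x\to0$. Only the leading term of $u_{\rm sing}$ remains, and
\[
\mathcal W(0)=-2\nu h\,(Q\delta_0,\Phi_0(0,\cdot))=-2\nu h\,\Phi_0(0,0)+\text{negligible}.
\]
For $j_0>N_0+1$ this contradicts Lemma \ref{wkb}(i).
\end{proof}

\subsection{On the direct rays}

\begin{lemma}\label{direct}
$\Sigma\subset\WF(U)$.
\end{lemma}

\begin{proof}
Since $\WF(U)$ is closed, it suffices to treat the outgoing ray at a hyperbolic point $q=(0,\eta_0)$. Suppose this ray is not in $\WF(U)$. By \eqref{noin} neither is the incoming ray, and so neither are the nearby rays. Take $\chi$ and $a$ as in Lemma \ref{hyp}. For every small $\delta>0$ we then have $\mathbf v(\delta)=O(h^\infty)$.

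Take $\tau=K\log(1/h)$, and $\phi$ with $\phi(q)=1$ and $\phi<-1$ on $Z$. Then $TF=O(h^{-N}e^{-\tau})$ in $L^2+x^{-1/2-\nu}L^\infty$. Here and below $N$ is independent of $K$.

On $[h,\delta]$ the energy from Lemma \ref{flux} satisfies $|\mathcal E'|\le C(\tau+h/x^2)\mathcal E+h^{-2}\|TF\|^2$. If $C\delta<1$, this gives $T\mathbf v(h)=O(h^{-N})$.

On $(0,h]$, the function $f=x^{\nu-1/2}Tv$ satisfies
\[
x^{2\nu-1}(x^{1-2\nu}f')'=O(h^{-2}+x^{-1})f+h^{-2}x^{\nu-1/2}TF .
\]
Integrating twice from $x=h$ gives $\|f(x)\|\le O(h^{-N})+C\int_x^h(h^{-2}x'+1)\|f(x')\|\,dx'$. By Gronwall's inequality, $TQ\delta_0=f(0)=O(h^{-N})$.

By Lemma \ref{calc}(c), $\delta_0$ is then $O(h^{K/2-N})$ microlocally near $q$. This is false for large $K$.
\end{proof}

\section{Main results on wave front sets and boundary regularity}\label{final}

\begin{proof}[Proof of Theorem \ref{prop}]
Part (i) is Lemma \ref{interior}. If $c<\ell_s(q)$, the definition of the boundary rate gives $\ell_s\ge c$ at all interior points with $x$ small and $(y,\eta)$ near $q$. Thus $\ell_s\le\min(\lin_s,\lout_s)$ at hyperbolic and diffractive points. Together with Lemma \ref{hyp} and complex conjugation, this proves (ii).

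Let $c$ be less than the right side of the inequality in (iii). On the arc put $\varphi=c-\int_\sigma^{\sigma_1}\tilde m$. Here $\tilde m$ is $m_s$ minus a small constant if $s\le3$, and $\tilde m$ is a large constant if $s>3$. Then $\varphi<\ell_s$ at $q(\sigma_0)$ and $\varphi<\lin_s$ on the arc. For $s>3$ this uses the lower semicontinuity of $\lin_s$.

Extend the arc slightly beyond $\sigma_1$, and let $\varphi$ drop to $-1$ there while keeping $\sH\varphi<m_s$. By lower semicontinuity we can also keep $\varphi<\lin_s$. Case (A) of Proposition \ref{glide} gives $\ell_s(q(\sigma_1))\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdy}]
Theorem \ref{prop} applies to $U$ away from the origin, and \eqref{noin} holds. So $\ell_s(q)=\infty$ if $q$ is elliptic or hyperbolic.

Otherwise $q$ is diffractive, and we follow its gliding ray into the past. If the ray reaches $t<0$ without passing over the origin, Theorem \ref{prop}(iii) gives $\ell_s(q)=\infty$. If it passes over the origin, apply (iii) to arcs that start just after the origin. This gives $\ell_3(q)\ge I(q)$, and Proposition \ref{lower} gives equality.

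In particular $\ell_3>0$ at every nonzero covector over a point $y\ne0$. By compactness of the sphere, $\|x^{-1}\partial_y^\alpha u\|_{L^2}\le C^{|\alpha|+1}\alpha!^3$ near $(0,y)$. Now integrate the regular singular ODE \eqref{L} finitely many times. Each integration improves the order of vanishing at the cost of two $y$ derivatives, and the solution $x^{1/2-\nu}$ is excluded by the Dirichlet condition. We find that $f=x^{-1/2-\nu}u$ satisfies bounds of the same form in the supremum norm.

Put $f_1=xf$ and $f_2=Vf-Rf_1$. The equation gives
\[
\partial_xf(x)=\int_0^1\varsigma^{2\nu}f_2(\varsigma x)\,d\varsigma,\qquad\partial_x^2f_1=f_2+(1-2\nu)\partial_xf .
\]
So $f$ is smooth. Taking suprema in $x$, we get
\[
\sup|\partial_x^{j+2}\partial_y^\alpha f_1|\le2\sup|\partial_x^j\partial_y^\alpha f_2|,\qquad\sup|\partial_x^j\partial_y^\alpha f|\le\sup|\partial_x^{j+1}\partial_y^\alpha f_1| .
\]
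Leibniz's rule and induction on $j$ give $|\partial_x^j\partial_y^\alpha f_1|\le CA_1^jA_2^{|\alpha|}(j+|\alpha|)!^3$ for suitable $A_1\gg A_2\gg1$. Hence $f\in G^3$, and so $x^{-s_+}U\in G^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho\notin\Sigma$ be characteristic, and follow its ray into the past. If the ray reaches $t<0$ in the interior, then $\ell_s(\rho)=\infty$. Otherwise $\rho$ lies on the outgoing ray of a point $q$ over $y\neq0$, and $\ell_s(\rho)=\lout_s(q)\ge\ell_s(q)$. By Theorem \ref{bdy}, $\ell_s(\rho)=\infty$ for all $s>1$ if $\rho\notin\mathcal C$, and $\ell_3(\rho)\ge I(\rho)$ if $\rho\in\mathcal C$.

Suppose that $\rho\in\mathcal C$ and $\lout_3(q)>I(q)$. By lower semicontinuity, $\lout_3>I(q)$ on a short gliding arc from an earlier point $q'$ to $q$. The reversed form of Theorem \ref{prop}(iii) gives $\ell_3(q')\ge I(q)>I(q')$. This contradicts Proposition \ref{lower}. Hence $\ell_3=I$ on $\mathcal C$.

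Since $0<\ell_3<\infty$ on $\mathcal C$, we have there $\ell_s=0$ for $s<3$ and $\ell_s>0$ for $s\ge3$. Finally, $\Sigma\subset\WF(U)\subset\WF_s(U)$ by Lemma \ref{direct}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $r=(1+x)\eta_n^2-|\eta'|^2$ and $\kappa=\eta_n^2$. A gliding ray from the origin has $|y'|=t=2|\eta_n\sigma|$. If it leaves the boundary at time $t_*$, then $I=\frac{\sqrt3}4\mu_1|\eta_n|^{1/3}t_*$. On the tangent ray that follows, $|y'|=t_*+2\sqrt x$ and $t=t_*+2\sqrt x+\frac23x^{3/2}$. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
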